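\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\jn}{\langle j\rangle}
\newcommand{\tD}{\widetilde\Delta}

\title[Optimal Lorentz embeddings with several dilation parameters]{Optimal embeddings into Lorentz spaces for differential operators with several dilation parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(D)$ be a vector differential operator on $\R^{n_1}\times\dots\times\R^{n_d}$ which is homogeneous in each group of variables and whose symbol is injective when no group vanishes. We prove that the scale-invariant Sobolev inequalities
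\[
\|b(D)u\|_{L^{q,1}}\le C\|A(D)u\|_{L^1},\qquad 1<q<\infty,
\]
all hold if and only if $A(D)$ satisfies a joint cancellation condition. The same condition characterizes the corresponding Hardy and Besov inequalities. For $d=1$ this is Stolyarov's theorem. For $d=2$ we find the best Lorentz space for every operator that is canceling in each group separately: it is either $L^{q,1}$ or $L^{q,q/(q-1)}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Gagliardo \cite{Ga} and Nirenberg \cite{Ni} showed that $\|Du\|_{L^1}$ controls the norm of $u\in C_c^\infty(\R^n)$ in $L^{n/(n-1)}$, and Alvino \cite{Al} replaced this target by the smaller Lorentz space $L^{n/(n-1),1}$. Part of the derivative is often enough, as Strauss \cite{Str} found for the symmetric gradient and Bourgain and Brezis \cite{BB} for Hodge systems. Van Schaftingen \cite{VS} then proved that a homogeneous operator $A(D)$ of order $k$ from $V$ to $E$ controls $D^{k-1}u$ in $L^{n/(n-1)}$ exactly when it is elliptic and \emph{canceling}, that is, $\bigcap_{\xi\ne0}A(\xi)[V]=\{0\}$.

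Spector and Van Schaftingen \cite{SVS} obtained the sharper estimate
\begin{equation}\label{one}
\|D^{k-1}u\|_{L^{\frac n{n-1},1}(\R^n)}\le C\|A(D)u\|_{L^1(\R^n)}
\end{equation}
for first-order operators that contain enough directional derivatives. They asked whether it holds for all elliptic canceling operators, and offered as evidence the Hardy inequality of \cite{BVS}. Hernandez and Spector \cite{HS} settled the case of divergence-free data and Stolyarov \cite{St1} the general case, with an estimate in Besov spaces of second index $1$. Stolyarov has recently extended his theorem to anisotropic dilations \cite{St3}.

These results concern a one-parameter group of dilations. Ellipticity is no longer necessary when several derivatives are lost \cite[Proposition 5.4]{VS}, and a non-elliptic operator can be homogeneous for a larger group. In this paper we answer the question of \cite{SVS} for product groups with any number of parameters. Cancellation in each variable turns out to be insufficient for the Lorentz improvement.

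As an example, for a function $u(x,y)$ on $\R^m\times\R^m$, let $Su$ be the trace-free symmetric part of its mixed Hessian:
\[
(Su)_{ab}=\tfrac12(\partial_{x_a}\partial_{y_b}u+\partial_{x_b}\partial_{y_a}u)-\tfrac1m\delta_{ab}\sum_{c}\partial_{x_c}\partial_{y_c}u .
\]

\begin{theorem}\label{T1}
If $m\ge3$, there is a constant $C$ such that for every $u\in C_c^\infty(\R^{2m})$,
\[
\|u\|_{L^{\frac m{m-1},1}(\R^{2m})}\le C\|Su\|_{L^1(\R^{2m})}.
\]
If $m=2$, the estimate $\|u\|_{L^{2,s}(\R^4)}\le C\|Su\|_{L^1(\R^4)}$ holds if and only if $s\ge2$.
\end{theorem}

If the trace were kept, the Loomis--Whitney argument of \cite{Fo,SVS} would apply on $(\R^2)^m$. However, no nonzero real combination of the entries of $Su$ is a product of two directional derivatives. Nor does $Su$ control $D_xD_yu$ in $L^1$, by Ornstein's theorem \cite{Or}.

For the general statement, write $\R^n=\R^{n_1}\times\dots\times\R^{n_d}$, with $n\ge2$, and $\Xi=\prod_i(\R^{n_i}\setminus\{0\})$. Let $V$ and $E$ be finite-dimensional complex Hilbert spaces; real operators are covered by complexification.

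\begin{definition}
An operator $A(D)$ from $V$ to $E$ with constant coefficients is \emph{product elliptic} if $A(\xi)$ is homogeneous of some degree $k_i$ in each $\xi_i$ and is injective for $\xi\in\Xi$. It is \emph{jointly canceling} if, whenever $e_1,\dots,e_d:\Xi\to E$ are maps such that $e_i$ does not depend on $\xi_i$ and
\[
e_1(\xi)+\dots+e_d(\xi)\in A(\xi)[V]\qquad\text{for every }\xi\in\Xi,
\]
the sum $e_1+\dots+e_d$ vanishes identically. No regularity is imposed on the $e_i$.
\end{definition}

For $d=1$ these are ellipticity and cancellation. Lemma~\ref{grid} shows that joint cancellation can be tested on finite configurations of frequencies.

Let $1<q<\infty$ and $q'=q/(q-1)$. We call $b\in C^\infty(\Xi)$ \emph{$q$-critical} if it is positively homogeneous of degree $k_i-n_i/q'$ in each $\xi_i$. The model is $b_q(\xi)=\prod_i|\xi_i|^{k_i-n_i/q'}$. If all $n_i$ equal $m$ and $q=m/(m-1)$, any derivative of order $k_i-1$ in each $x_i$ is another example. For $j\in\Z^d$ we set $\jn=\sum_in_ij_i$ and denote by $\Delta_j$ the product Littlewood--Paley projections.

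\begin{theorem}\label{T2}
Let $A(D)$ be product elliptic. The following are equivalent, where $u$ ranges over $C_c^\infty(\R^n,V)$ and the constants do not depend on $u$.
\begin{enumerate}
\item[(i)] $A(D)$ is jointly canceling.
\item[(ii)] For every $p\in(1,\infty)$,
\[
\sum_{j\in\Z^d}2^{-\jn/p'}\|\Delta_jA(D)u\|_{L^p}\le C\|A(D)u\|_{L^1}.
\]
\item[(iii)] For every $q\in(1,\infty)$ and every $q$-critical $b$,
\[
\|b(D)u\|_{L^{q,1}(\R^n)}\le C\|A(D)u\|_{L^1}.
\]
\item[(iv)] For every $q\in(1,\infty)$ and every $q$-critical $b$,
\[
\int_{\R^n}\frac{|b(D)u(x)|}{|x_1|^{n_1/q'}\dotsm|x_d|^{n_d/q'}}\dif x\le C\|A(D)u\|_{L^1}.
\]
\item[(v)] One of the inequalities in \textup{(iii)} and \textup{(iv)} holds for $q=\frac n{n-1}$ and $b=b_q$.
\end{enumerate}
\end{theorem}

The case $d=1$ is due to Stolyarov \cite{St1}; it is recovered here and not used. When $d=2$ we can also say what replaces $L^{q,1}$. We call $A(D)$ \emph{separately canceling} if $\bigcap_{\xi_1\ne0}A(\xi_1,\xi_2)[V]=\{0\}$ for every $\xi_2\ne0$, and likewise with the two variables exchanged.

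\begin{theorem}\label{T3}
Let $d=2$, and let $A(D)$ be product elliptic and separately canceling. For every $q\in(1,\infty)$ and every $q$-critical $b$ there is a constant $C$ such that
\[
\|b(D)u\|_{L^{q,q'}(\R^n)}\le C\|A(D)u\|_{L^1}\qquad\text{for all }u\in C_c^\infty(\R^n,V).
\]
If $A(D)$ is not jointly canceling and $b=b_q$, then $L^{q,q'}$ cannot be replaced by $L^{q,s}$ for any $s<q'$.
\end{theorem}

Thus the best second index is either $1$ or $q'$. In the latter case the optimal Lorentz space is smaller than $L^q$ for $q>2$ and larger for $q<2$.

The main difficulty in Theorem~\ref{T2} is that dyadic rectangles do not form a tree. We first bound a \emph{single} Littlewood--Paley coefficient by an integral of $|A(D)u|$ against a product weight, which can be made small near prescribed sets of small dimension in each factor. This bound comes from a one-parameter inequality that involves no differential constraint and can therefore be iterated. We then order the rectangles by size and make the weight of each one small on the later ones.

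Several ingredients have earlier sources. Telescoping the $L^1$ norms of the heat extension is taken from \cite{St1} and its martingale model \cite{ASW}. Using cancellation to make a test function vanish at a point goes back to \cite{VS,BVS}. Slowly varying control functions and the absorption of a small error are in the spirit of \cite{BB}. Measures of non-concentration close to our $\tau_j$ are used in \cite{St2,Ar}.

We leave two problems open.

\begin{question}
For $d\ge3$, what is the optimal Lorentz space when $A(D)$ is canceling in each group of variables but not jointly canceling?
\end{question}

\begin{question}
Are the Hardy and Lorentz estimates still equivalent for other groups of diagonal dilations, such as the Zygmund dilations?
\end{question}

Section~\ref{S2} fixes the notation. Section~\ref{S3} contains the one-parameter inequality, and Section~\ref{S4} turns cancellation into a pointwise estimate. In Section~\ref{S5} we prove Theorems~\ref{T2} and~\ref{T3} and deduce Theorem~\ref{T1}.

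\section{Preliminaries}\label{S2}

For $1<q<\infty$ and $1\le s\le\infty$, $\|g\|_{L^{q,s}}$ is the norm of $t\mapsto t\,|\{|g|>t\}|^{1/q}$ in $L^s(\mathrm dt/t)$. It is equivalent to a norm, and $\int|gh|\le C\|g\|_{L^{q,s}}\|h\|_{L^{q',s'}}$ (see \cite[\S1.4]{Gr}). Fubini's theorem gives
\begin{equation}\label{weak}
\|g\otimes h\|_{L^{q,\infty}}\le\|g\|_{L^{q,\infty}}\|h\|_{L^q}.
\end{equation}

On each factor fix a radial Schwartz function $\varphi$ such that $\hat\varphi\ge0$ is supported in $\{\frac12\le|\xi|\le2\}$ and $\sum_j\hat\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ have symbol $\hat\varphi(2^{-j}\xi)$. The symbol of $\tD_j=\sum_{|k-j|\le2}\Delta_k$ equals $1$ for $2^{j-2}\le|\xi|\le2^{j+2}$. For $j\in\Z^d$ the same letters denote the tensor products. We write $2^jx=(2^{j_1}x_1,\dots,2^{j_d}x_d)$ and
\[
\Psi(x)=\prod_i(1+|x_i|)^{-L},\qquad \Phi_j(x)=2^{\jn}\Psi(2^jx),
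\]
and use this notation on a single factor as well. We have $\Psi(x)\Psi(y)\le\Psi(x+y)$ and $\Phi_j*\Phi_j\le C\Phi_j$. Every upper bound in terms of $\Phi_j$ below holds for all large $L$, with a constant depending on $L$. Fixed powers of $1+2^{j_i}|x_i|$ can therefore be absorbed into $\Phi_j$.

From now on $A(D)$ is product elliptic. For $\xi\in\Xi$ put $\Omega(\xi)=A(\xi)[V]$ and $A^\dagger=(A^*A)^{-1}A^*$. The orthogonal projection $\Pi=AA^\dagger$ onto $\Omega$ is smooth on $\Xi$ and depends only on the directions $\xi_i/|\xi_i|$. We call $f\in L^1(\R^n,E)$ \emph{admissible} if $\hat f(\xi)\in\Omega(\xi)$ on $\Xi$. Then so is
\[
f_{j,z}(x)=2^{-\jn}f(z+2^{-j}x),\qquad j\in\Z^d,\ z\in\R^n.
\]
The field $f=A(D)u$ is admissible. If $b$ is $q$-critical, then $b\hat u\in L^1$, and the kernel of $(bA^\dagger)(D)\tD_j$ is bounded by $C2^{-\jn/q'}\Phi_j$. Hence
\begin{equation}\label{rep}
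|b(D)u|\le C\sum_{j\in\Z^d}2^{-\jn/q'}\,\Phi_j*|\Delta_jf|.
\end{equation}

\begin{lemma}\label{power}
For $l\ge1$ and $L>n$, let $h_l^i(y)=\sum_{j=0}^{l-1}2^{jn_i/q}(1+2^j|y|)^{-L}$ on $\R^{n_i}$. Then
\[
h^i_l(y)\le C|y|^{-n_i/q},\qquad \|h^i_l\|_{L^q}\le Cl^{1/q},\qquad \|h^1_l\otimes h^2_l\|_{L^{q,s}}\le Cl^{1/q+1/s}.
\]
\end{lemma}

\begin{proof}
The first bound is a geometric series, and it gives $\|h_l^i\|_{L^{q,\infty}}\le C$. If $\|h\|_{L^1}\le C$ and $\|h\|_{L^\infty}\le2^{Cl}$, then separating $t<1$ from $1\le t\le2^{Cl}$ shows that $\|h\|_{L^{q,s}}\le C(1+l^{1/s}\|h\|_{L^{q,\infty}})$. Apply this to $h_l^i$ with $s=q$, and then to $h_l^1\otimes h_l^2$ using \eqref{weak}.
\end{proof}

\section{A weighted estimate in the one-parameter case}\label{S3}

In this section we work on one factor, denoted by $\R^m$. Functions take their values in a Banach space $X$, and $|\cdot|$ is any continuous seminorm on $X$. No constant depends on $X$ or on the seminorm.

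Let $\chi$ be the kernel of $\tD_0$ divided by its value at the origin. For $g\in L^1(\R^m,X)$ set
\[
a_{j,z}(g)=\int\chi(2^j(z-s))g(s)\dif s,\qquad T_{j,z}g=\tD_j\bigl(g-a_{j,z}(g)\delta_z\bigr).
\]
Thus $T_{j,z}g$ measures how far $g$ is from a Dirac mass at $z$ at the scale $2^{-j}$. Let $\varrho_j(x)=\min(1,2^j|x|)$. If a kernel $\psi$ satisfies $|\psi|+2^{-j}|\nabla\psi|\le C\Phi_j$, then
\begin{align}
|\psi*g(y)-\psi(y-z)a_{j,z}(g)|&\le C\int\Phi_j(y-s)\varrho_j(s-z)|g(s)|\dif s,\label{k1}\\
|\psi(y-z)a_{j,z}(g)|&\le C\,\Phi_j*|\tD_jg|(y).\label{k2}
\end{align}
Indeed, $s\mapsto\psi(y-s)-\psi(y-z)\chi(2^j(z-s))$ vanishes at $z$, and both this function and $2^{-j}$ times its gradient are bounded by $C\Phi_j(y-s)$. This proves \eqref{k1}. For \eqref{k2}, note that $a_{j,z}(g)=c2^{-jm}\tD_jg(z)$ and that $|\tD_jg|\le C\Phi_j*|\tD_jg|$, because $\tD_jg$ is band-limited. When $\psi$ is the kernel of $\tD_j$, the left side of \eqref{k1} is $|T_{j,z}g(y)|$, and \eqref{k2} gives
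\begin{equation}\label{k3}
|T_{j,z}g|\le C\,\Phi_j*|\tD_jg|.
\end{equation}

The point $z$ will be chosen at random. Given a finite measure $\sigma\ne0$ on $\R^m$, put $w(x)=(1+|x|)^{-1/2}$ and
\[
M_j(y)=\int w(2^j(y-z))\dif\sigma(z),\quad \tau_j=1-\frac{M_{j+1}}{M_j},\quad \mathrm d\pi_{j,y}(z)=\frac{w(2^j(y-z))}{M_j(y)}\dif\sigma(z).
\]
Each $\pi_{j,y}$ is a probability measure. We have $2^{-1/2}M_j\le M_{j+1}\le M_j$ and $w(2^j(x-y))M_j(y)\le M_j(x)$. Since also $w(x)-w(2x)\ge\frac16w(x)\varrho_0(x)$, we obtain
\begin{equation}\label{pi}
\pi_{j,x}\le(1+2^j|x-y|)\,\pi_{j,y},\qquad \int\varrho_j(y-z)\dif\pi_{j,y}(z)\le6\tau_j(y).
\end{equation}

For the rest of the section assume that $\sigma\ge\delta_0$ and $\sigma(\R^m)\le2$. Given $\gamma,\kappa\in(0,\frac12]$, define
\begin{gather*}
\Theta_j=2^{\gamma j}M_j,\qquad U_j=1+\sum_{0\le k<j}\Theta_k,\qquad W_j(y)=\bigl(\max(1,2^{-j})+|y|\bigr)^{-2n-2},\\
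\omega_j=W_j\Theta_jU_j^{-1-\kappa}\quad(j\in\Z),\qquad v_j=W_0U_j^{-\kappa}\quad(0\le j\le\infty).
\end{gather*}
Let $P_j$ and $H_j$ be the heat semigroup at the times $4^{-j}$ and $\frac34 4^{-j}$, so that $P_j=H_jP_{j+1}$.

\begin{lemma}\label{weights}
The following hold with constants independent of $\sigma$, $\gamma$ and $\kappa$.
\begin{enumerate}
\item[(a)] $\omega_j(x)\le(1+2^j|x-y|)^{2n+4}\omega_j(y)$, and the same is true of $v_j$ for $0\le j<\infty$.
\item[(b)] $C^{-1}\omega_j\le\omega_{j+1}\le C\omega_j$ and $\omega_0\ge wW_0$. Moreover $\sum_{j<0}\omega_j\le C\gamma^{-1}v_0$ and $\sum_{j\ge0}\omega_j\le C\kappa^{-1}v_0$.
\item[(c)] For $j\ge0$, $\omega_j\le2v_j\le6v_{j+1}$ and $\tau_j\omega_j\le\omega_j-2^{-\gamma}\omega_{j+1}$.
\item[(d)] For $j\ge0$, $H_jv_j\le(1+C2^{-j})v_{j+1}+C\kappa\,\omega_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\Theta_j$ and $U_j^{\pm1}$ satisfy (a) with exponent $\frac12$, and $W_j$ with exponent $2n+2$. This proves (a). Next, $2^{-1/2}\le\Theta_{j+1}/\Theta_j\le2^{1/2}$, so $\Theta_j\le2U_j$ and $U_j\le U_{j+1}\le3U_j$. By the mean value theorem,
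\begin{equation}\label{mv}
C^{-1}\kappa\,\omega_j\le v_j-v_{j+1}\le\kappa\,\omega_j\qquad(j\ge0).
\end{equation}
These facts, the bound $\omega_j\le2^{1+\gamma j}v_0$ for $j<0$, and the identity $\Theta_{j+1}=2^\gamma(1-\tau_j)\Theta_j$ give (b) and (c).

Finally, $|\nabla U_j|\le\sum_{0\le k<j}2^k2^{(j-k)/2}\Theta_j\le C2^j\Theta_j$, so $|\nabla v_j|\le Cv_j+C\kappa2^j\omega_j$. By (a), $H_jv_j\le(1+C2^{-j})v_j+C\kappa\omega_j$. Now (d) follows from \eqref{mv} and (b).
\end{proof}

By (a), the functions $\Phi_j*\omega_j$ and $e^{t\Delta}\omega_j$, for $0\le t\le4^{-j}$, are comparable to $\omega_j$. We introduce four seminorms on $L^1(\R^m,X)$:
\begin{align*}
\mathsf B(g)&=\sum_{j\in\Z}\int\omega_j|\Delta_jg|,& \mathsf T(g)&=\sum_{j\in\Z}\iint\omega_j(y)|T_{j,z}g(y)|\dif\pi_{j,y}(z)\dif y,\\
\mathsf L(g)&=\int v_\infty|g|,& \mathsf K(g)&=\inf_{h\in L^1(\R^m,X)}\bigl(\mathsf L(g-h)+\mathsf B(h)\bigr).
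\end{align*}
They are finite and continuous because $\sum_j\omega_j$ is bounded.

\begin{proposition}\label{onepar}
We have $\mathsf T\le C_0\mathsf B$, with $C_0\ge1$ independent of $\sigma,\gamma,\kappa$. For every $\varepsilon\in(0,1)$ there are $\gamma,\kappa\in(0,\frac12]$ and $C_\varepsilon$, independent of $\sigma$, such that
\[
\mathsf T(g)\le C_\varepsilon\mathsf K(g)+\varepsilon\mathsf B(g)\qquad\text{for every }g\in L^1(\R^m,X).
\]
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{k3} and Lemma~\ref{weights}(a),(b). For the second, let $\gamma=2^{-\ell}$ with $\ell\ge1$. Below, $C$ is independent of $\ell$ and $\kappa$, while $C_\ell$ may depend on $\ell$. Put $\nu_j=|P_jg|$ and $\mu_j=H_j\nu_{j+1}-\nu_j$. Then $\mu_j\ge0$ and $\sum_j\int\mu_j\le\int|g|$. The sums
\[
\mathcal E=\int v_0\nu_0+\sum_{j\ge0}\int v_j\mu_j,\qquad \mathcal S=\sum_{j\ge0}\int\omega_j\nu_j,\qquad \mathcal D=\sum_{j\ge0}\int\tau_j\omega_j\nu_{j+\ell}
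\]
are finite. We prove four inequalities between them.

\emph{Step 1.} By Lemma~\ref{weights}(d),
\[
\int v_j(\nu_j+\mu_j)=\int(H_jv_j)\nu_{j+1}\le(1+C2^{-j})\int v_{j+1}\nu_{j+1}+C\kappa\int\omega_{j+1}\nu_{j+1}.
\]
Multiply by the bounded factor $\prod_{0\le k<j}(1+C2^{-k})$ and sum over $j\ge0$. The sum telescopes, and $\int v_j\nu_j\to\mathsf L(g)$. Hence
\begin{equation}\label{e1}
\mathcal E\le C\mathsf L(g)+C\kappa\mathcal S.
\end{equation}

\emph{Step 2.} Let $S_j=\int\omega_j\nu_{j+\ell}$. We integrate the identity
\[
H_j\dotsm H_{j+\ell-1}\nu_{j+\ell}=\nu_j+\sum_{k=j}^{j+\ell-1}H_j\dotsm H_{k-1}\mu_k
\]
against $\omega_j$. Since $\omega_j\le C_\ell v_k$ for $j\le k\le j+\ell$, this gives $S_0\le C_\ell\mathcal E$ and $\sum_{j\ge0}S_j\le C\mathcal S+C_\ell\mathcal E$. Lemma~\ref{weights}(a) implies $H_{j+\ell}\omega_{j+1}\ge(1-C2^{-\ell})\omega_{j+1}$. Using Lemma~\ref{weights}(c) and $\nu_{j+\ell}=H_{j+\ell}\nu_{j+\ell+1}-\mu_{j+\ell}$, we get
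\[
\int\tau_j\omega_j\nu_{j+\ell}\le S_j-2^{-\gamma}\int\omega_{j+1}\nu_{j+\ell}\le S_j-(1-C\gamma)S_{j+1}+C_\ell\int v_{j+\ell}\mu_{j+\ell}.
\]
Summation yields
\begin{equation}\label{e2}
\mathcal D\le C_\ell\mathcal E+C\gamma\mathcal S.
\end{equation}

\emph{Step 3.} We have $P_jg=\psi*P_{j+\ell}g$ for a Gaussian $\psi$ to which \eqref{k1} and \eqref{k2} apply uniformly in $\ell$. Therefore, for every $z$,
\[
\nu_j(y)\le C\int\Phi_j(y-s)\varrho_j(s-z)\nu_{j+\ell}(s)\dif s+C\,\Phi_j*|\tD_jg|(y).
\]
Integrate against $\omega_j(y)\dif\pi_{j,y}(z)\dif y$. By \eqref{pi} and Lemma~\ref{weights}(a), the first term contributes at most $C\int\tau_j\omega_j\nu_{j+\ell}$. Thus
\begin{equation}\label{e3}
\mathcal S\le C\mathcal D+C\mathsf B(g).
\end{equation}

\emph{Step 4.} For $j\ge0$ write $g=P_{j+\ell}g+(g-P_{j+\ell}g)$. By \eqref{k1} and the computation in Step~3, the terms $T_{j,z}P_{j+\ell}g$ contribute at most $C\mathcal D$ to $\mathsf T(g)$. For the other terms we use \eqref{k3} and
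\[
|\tD_j(g-P_{j+\ell}g)|\le C4^{-\ell}\Phi_j*|\tD_jg|.
\]
For $j<0$ the kernel of $\tD_jP_0^{-1}$ is bounded by $C\Phi_j$, so that $|T_{j,z}g|\le C\Phi_j*\nu_0$. With Lemma~\ref{weights}(b) we obtain
\begin{equation}\label{e4}
\mathsf T(g)\le C\mathcal D+C\gamma\mathsf B(g)+C_\ell\mathcal E.
\end{equation}

For large $\ell$, the inequalities \eqref{e2}--\eqref{e4} give
\[
\mathcal S\le C_\ell\mathcal E+C\mathsf B(g),\qquad \mathsf T(g)\le C_\ell\mathcal E+C\gamma\mathsf B(g).
\]
Fix $\ell$ such that $C\gamma\le\varepsilon/2$. For small $\kappa$, \eqref{e1} then gives $\mathcal E\le C\mathsf L(g)+C\kappa\mathsf B(g)$. Decreasing $\kappa$ if necessary, we reach $\mathsf T\le C_\ell\mathsf L+\varepsilon\mathsf B$. Finally, for any $h$,
\[
\mathsf T(g)\le\mathsf T(g-h)+\mathsf T(h)\le C_\ell\mathsf L(g-h)+(C_0+\varepsilon)\mathsf B(h)+\varepsilon\mathsf B(g),
\]
and we take the infimum over $h$.
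\end{proof}

\section{Cancellation on finite grids}\label{S4}

For $I\subset\{1,\dots,d\}$ let $\Xi_I=\prod_{i\in I}(\R^{n_i}\setminus\{0\})$. A \emph{grid} is a product $Y=\prod_{i\in I}Y_i$, where $Y_i$ is a nonempty indexed family of points of $\R^{n_i}\setminus\{0\}$. Repetitions are allowed, and a map on $Y$ is a function of the indices.

A map $\phi:Y\to E$ is \emph{split} if $\phi=\sum_{i\in I}\phi_i$, with $\phi_i$ independent of the $i$-th variable. Fix a base point of $Y$. Let $\delta_i\phi$ be the difference between $\phi$ and the map obtained by freezing its $i$-th variable at the base point, and let $\delta_J=\prod_{i\in J}\delta_i$. Then $\phi$ is split if and only if $\delta_I\phi=0$. For $\zeta\in\Xi_{I^c}$ define
\[
\Gamma_I(\zeta,Y)=\{\phi:Y\to E\ :\ \delta_I\phi=0\text{ and }\phi(\eta)\in\Omega(\eta,\zeta)\text{ for all }\eta\in Y\},
\]
and write $\Gamma_I(\zeta)=\Gamma_I(\zeta,\Xi_I)$. For $I=\{1,\dots,d\}$ we denote the last space by $\Gamma$. Joint cancellation means that $\Gamma=\{0\}$.

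We call $I$ \emph{regular} if there is a finite grid $Z$ of unit vectors such that $\Gamma_I(\zeta,Y)=\{0\}$ for all $\zeta$ and all grids $Y\supset Z$. The empty set is regular, since $\delta_\emptyset\phi=\phi$. If $\xi\in\Xi_I$, then $Z[\xi]$ denotes the grid obtained by adjoining $\xi_i$ to each $Z_i$ under a new index.

\begin{lemma}\label{grid}
Assume that $I\ne\emptyset$ and that all proper subsets of $I$ are regular.
\begin{enumerate}
\item[(a)] There is a finite grid $Z$ of unit vectors such that restriction to $Z$ is injective on $\Gamma_I(\zeta,Y)$, for all $\zeta$ and all $Y\supset Z$.
\item[(b)] The elements of $\Gamma_I(\zeta)$ are smooth and positively homogeneous of degree $0$ in each variable.
\item[(c)] For each $\zeta$ there is a finite grid $Z'\supset Z$ of unit vectors such that, for $Y\supset Z'$, every element of $\Gamma_I(\zeta,Y)$ is the restriction of an element of $\Gamma_I(\zeta)$.
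\item[(d)] If $\Gamma_I(\zeta)=\{0\}$ for every $\zeta$, then $I$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the $Z_i$ large enough to serve for every proper subset of $I$, and take the base point in $Z$. Suppose that $\phi\in\Gamma_I(\zeta,Y)$ vanishes on $Z$ but not on $Y$. Choose $\eta$ with $\phi(\eta)\ne0$ for which $G=\{i:\eta_i\notin Z_i\}$ has the fewest elements. Then $J=I\setminus G$ is a proper subset of $I$. By minimality, $\phi(\eta_G,\cdot)=\delta_G\phi(\eta_G,\cdot)$ on $Z_J$, so $\delta_J$ annihilates this map. It therefore lies in $\Gamma_J((\eta_G,\zeta),Z_J)=\{0\}$, a contradiction.

(b) By (a), the linear map $\phi\mapsto((1-\Pi)\phi,\delta_I\phi,\phi|_Z)$ is injective on the finite-dimensional space of maps $Z[\xi]\to E$. Its matrix $\mathcal M$ is a smooth function of the directions of the $\xi_i$, and so is the left inverse $(\mathcal M^*\mathcal M)^{-1}\mathcal M^*$. For $\phi\in\Gamma_I(\zeta)$, this left inverse recovers $\phi(\xi)$ from the fixed vector $(0,0,\phi|_Z)$.

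(c) For finite grids $Y\supset Z$ of distinct unit vectors, let $\mathcal N(Y)\subset E^Z$ be the image of $\Gamma_I(\zeta,Y)$ under restriction. It decreases as $Y$ grows. Choose $Z'$ so that $\dim\mathcal N(Z')$ is minimal. Each element of $\mathcal N(Z')$ then extends to every larger grid of this kind, uniquely by (a). These extensions define a map on the product of the unit spheres and, by homogeneity, an element of $\Gamma_I(\zeta)$. Now let $Y\supset Z'$ be any grid and $\phi\in\Gamma_I(\zeta,Y)$. The extension of $\phi|_Z\in\mathcal N(Z')$ agrees with $\phi$ on $Y$, again by (a).

(d) The construction in (c) gives $\Gamma_I(\zeta,Z')=\{0\}$. This is the injectivity of a matrix that depends continuously on the directions of $\zeta$, so it persists nearby. By compactness finitely many grids $Z'$ suffice for all $\zeta$. By (a), a finite grid containing all of them shows that $I$ is regular.
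\end{proof}

If $A(D)$ is jointly canceling, then $\Gamma_I(\zeta)=\{0\}$ for all $I$ and $\zeta$, because extension by zero for $\xi_{I^c}\ne\zeta$ embeds $\Gamma_I(\zeta)$ in $\Gamma$. By induction, every $I$ is regular. Similarly, if $d=2$ and $A(D)$ is separately canceling, then $\{1\}$ and $\{2\}$ are regular. The next lemma therefore applies in both cases. For $j\in\Z^d$ and $z\in\R^n$ we write $T_{j,z}=T_{j_1,z_1}\otimes\dots\otimes T_{j_d,z_d}$, and $\mathbf e_i$ are the basis vectors of $\Z^d$.

\begin{lemma}\label{point}
Assume that all proper subsets of $\{1,\dots,d\}$ are regular, so that $\dim\Gamma<\infty$. For admissible $f$ there are $\phi^z(j)\in\Gamma$, depending continuously on $z$, such that for all $x,z\in\R^n$ and $j\in\Z^d$,
\begin{align}
|\Delta_jf(x)|&\le C\,\Phi_j*|T_{j,z}f|(x)+C\,\Phi_j(x-z)|\phi^z(j)|,\label{p1}\\
|\phi^z(j+\mathbf e_i)-\phi^z(j)|&\le C2^{-\jn}\,\Phi_j*|T_{j,z}f|(z),\label{p2}\\
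|\phi^z(j)|&\le C2^{-\jn}\,\Phi_j*|f|(z).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
Let $Z'$ be given by Lemma~\ref{grid}(c) for $I=\{1,\dots,d\}$. For small $t\in\R^n$, restriction to the translated grid $Z'+t$ is injective on $\Gamma$. Let $\Lambda_t$ be a left inverse of this restriction, smooth in $t$. On maps $\phi:(Z'+t)[\xi]\to E$ consider
\begin{equation}\label{matrix}
\phi\mapsto\bigl((1-\Pi)\phi,\ \delta_I\phi,\ \Lambda_t(\phi|_{Z'+t})\bigr).
\end{equation}
By Lemma~\ref{grid}(c) this is injective for $t=0$ and all $\xi\in\Xi$. By compactness it is injective, with a smooth left inverse, for $|t|\le t_0$ and all $\xi$, for some $t_0\in(0,\frac12)$.

Put $F=T_{0,0}f$ and $\mathcal A=\prod_i\{\frac14\le|\xi_i|\le4\}$. In one variable, $\widehat{T_{0,0}g}-\hat g$ is constant on the annulus. Hence $\hat F-\hat f$ is split on $\mathcal A$. Let $\phi_t=\Lambda_t(\hat f|_{Z'+t})\in\Gamma$. For $\xi\in\mathcal A$, the map \eqref{matrix} sends $\hat f-\phi_t$ to $(0,\delta_I\hat F,0)$. Consequently
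\[
\hat f(\xi)-\phi_t(\xi)=\sum_{\eta\in(Z'+t)[\xi]}m_\eta(\xi,t)\hat F(\eta),
\]
with smooth matrices $m_\eta$ labeled by the indices of the grid. We average this identity against $\rho\in C_c^\infty(\{|t|<t_0\})$ with $\int\rho=1$. We have
\[
\phi:=\int\rho(t)\phi_t\dif t=\int\lambda(\xi)\hat f(\xi)\dif\xi,
\]
where $\lambda$ is smooth, takes values in $\operatorname{Hom}(E,\Gamma)$, is supported in $\prod_i\{\frac12\le|\xi_i|\le\frac32\}$, and satisfies $\int\lambda\phi'=\phi'$ for all $\phi'\in\Gamma$.

For a smooth scalar or matrix function $\psi$ supported in $\mathcal A$, we claim that
\begin{equation}\label{rem}
\Bigl|\int e^{2\pi ix\cdot\xi}\psi(\xi)(\hat f-\phi)(\xi)\dif\xi\Bigr|\le C_\psi\,\Psi*|F|(x).
\end{equation}
Indeed, $F(y)$ is integrated against a sum of the kernels
\[
\iint\psi(\xi)\rho(t)m_\eta(\xi,t)e^{2\pi i(x\cdot\xi-y\cdot\eta)}\dif\xi\dif t.
\]
If $\eta_i$ is the adjoined point $\xi_i$, integration by parts gives rapid decay in $x_i-y_i$. If $\eta_i\in Z'_i+t_i$, it gives rapid decay in both $x_i$ and $y_i$, and so again in $x_i-y_i$. This proves \eqref{rem}.

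Define $\phi^z(j)=\int\lambda\,\widehat{f_{j,z}}$. By scaling, it suffices to treat $j=0$ and $z=0$. Then \eqref{p3} is immediate, and \eqref{p1} follows from \eqref{rem} with $\psi$ the symbol of $\Delta_0$. Since $\phi$ is homogeneous,
\[
\phi^0(\mathbf e_i)-\phi^0(0)=\int\lambda(\xi)(\hat f-\phi)(2^{\mathbf e_i}\xi)\dif\xi,
\]
so \eqref{p2} follows from \eqref{rem} with $x=0$.
\end{proof}

\section{Proofs of the Main Results}\label{S5}

\subsection{Estimates for jointly canceling operators}

We begin with a single coefficient.

\begin{proposition}\label{single}
Let $A(D)$ be jointly canceling. There are $\gamma,\kappa_0\in(0,\frac12]$ and $C$ with the following property. Let $\sigma_i$ be measures on $\R^{n_i}$ of mass at most $1$, and let
\[
U^i(y_i)=1+\sum_{k\ge0}2^{\gamma k}\int(1+2^k|y_i-z|)^{-1/2}\dif\sigma_i(z).
\]
Then for every admissible $f$ and $0<\kappa\le\kappa_0$,
\[
|\Delta_0f(0)|\le C\int_{\R^n}|f(y)|\prod_{i=1}^d(1+|y_i|)^{-2n-2}\,U^i(y_i)^{-\kappa}\dif y.
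\]
\end{proposition}

\begin{proof}
Let $\mathsf B_i,\mathsf T_i,\mathsf L_i,\mathsf K_i$ be the seminorms of Section~\ref{S3} on the $i$-th factor, for the measure $\sigma_i+\delta_0$ and parameters $\gamma_i,\kappa_i$ to be chosen. Each turns a continuous seminorm on $X$ into one on $L^1(\R^{n_i},X)$. They can thus be composed into seminorms on $L^1(\R^n,E)$, the last variable being innermost. Put
\[
B=\mathsf B_1\dotsm\mathsf B_d(f)<\infty,\qquad Q_i=\mathsf T_1\dotsm\mathsf T_i\,\mathsf K_{i+1}\dotsm\mathsf K_d(f)\quad(0\le i\le d).
\]

Since $\Gamma=\{0\}$, the last term in \eqref{p1} is absent. We integrate \eqref{p1} against $\prod_i\omega^i_{j_i}(x_i)\dif\pi^i_{j_i,x_i}(z_i)\dif x_i$ and sum over $j$. By \eqref{pi} and Lemma~\ref{weights}(a),
\[
B\le C_1Q_d,
\]
where $C_1$ is independent of the measures and of the parameters.

Each of $\mathsf B_i,\mathsf T_i,\mathsf L_i$ is monotone and positively linear as a function of the underlying seminorm. Also $\mathsf K_i\le\min(\mathsf B_i,\mathsf L_i)$. If $\gamma_i,\kappa_i$ correspond to $\varepsilon_i$ in Proposition~\ref{onepar}, that proposition therefore gives
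\[
Q_i\le C_{\varepsilon_i}Q_{i-1}+\varepsilon_i\,\mathsf T_1\dotsm\mathsf T_{i-1}\mathsf B_i\mathsf K_{i+1}\dotsm\mathsf K_d(f)\le C_{\varepsilon_i}Q_{i-1}+\varepsilon_iC_0^dB.
\]
Choose $\varepsilon_d,\varepsilon_{d-1},\dots,\varepsilon_1$ in this order so that $C_1C_0^d\varepsilon_i\prod_{l>i}C_{\varepsilon_l}\le\frac1{2d}$. Then $B\le CQ_0+\frac12B$, whence
\[
B\le C\,\mathsf L_1\dotsm\mathsf L_d(f)=C\int|f(y)|\prod_iv^i_\infty(y_i)\dif y.
\]
By Lemma~\ref{weights}(b), $|\Delta_0f(0)|\le C\int\Psi|\Delta_0f|\le CB$. The conclusion follows with $\gamma=\min_i\gamma_i$ and $\kappa_0=\min_i\kappa_i$.
\end{proof}

A \emph{rectangle of shape} $j\in\Z^d$ is a product of dyadic cubes with sides $2^{-j_1},\dots,2^{-j_d}$. For such a rectangle $R$, let $x_R$ be a maximum point of $|\Delta_jf|$ on its closure, and put $c_R=2^{-\jn}|\Delta_jf(x_R)|$.

\begin{lemma}\label{family}
Let $A(D)$ be jointly canceling, $f$ admissible and $0<\kappa\le\kappa_0$. If a finite family $\mathcal F$ contains at most $N$ rectangles of each shape, then
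\[
\sum_{R\in\mathcal F}c_R\le C_\kappa N^\kappa\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Write $j,j'$ for the shapes of $R,R'$, and $|j|=\sum_i|j_i|$. Let
\[
\Psi_R(y)=\prod_i(1+2^{j_i}|y_i-x_{R,i}|)^{-2n-2}.
\]
For $R\in\mathcal F$ we apply Proposition~\ref{single} to $f_{j,x_R}$ and to the measures
\[
\sigma_i=\frac cN\sum_{R'\in\mathcal F}(1+|j'-j|)^{-d-1}\,\delta_{2^{j_i}(x_{R',i}-x_{R,i})},
\]
which have mass at most $1$ if $c=c(d)$ is small. This gives
\[
c_R\le C\int\Psi_RU_R^{-\kappa}|f|,\qquad U_R(y)=\prod_iU^i(2^{j_i}(y_i-x_{R,i})).
\]

Suppose that $R'\in\mathcal F$ satisfies $\sum_ij'_i\ge\sum_ij_i$. Then $k=j_i'-j_i\ge|j'-j|/(2d)$ for some $i$. Keeping in $U^i$ only this $k$ and the atom of $R'$, we find
\begin{equation}\label{later}
U_R(y)\ge c'N^{-1}2^{\gamma|j'-j|/(4d)}\,\Psi_{R'}(y)^{1/2}.
\end{equation}

Fix $y$. For $l\ge0$, let $\mathcal F_l$ consist of those $R\in\mathcal F$ with $2^{-l-1}<\Psi_R(y)\le2^{-l}$. If it is nonempty, choose $R'\in\mathcal F_l$ for which $\sum_ij_i'$ is largest. By \eqref{later} and $\kappa\le\frac12$, every $R\in\mathcal F_l$ satisfies
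\[
\Psi_R(y)U_R(y)^{-\kappa}\le CN^\kappa\,2^{-l/4}\,2^{-\kappa\gamma|j'-j|/(4d)}\,\Psi_R(y)^{1/2}.
\]
The sum of $\Psi_R^{1/2}$ over all rectangles of one shape is bounded. Summing next over $j$ and then over $l$, we get $\sum_{R\in\mathcal F}\Psi_RU_R^{-\kappa}\le C_\kappa N^\kappa$ everywhere. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii), (iv)}]
Let $f=A(D)u$. List the numbers $c_R$ of shape $j$ in decreasing order as $c_{j,1}\ge c_{j,2}\ge\dotsb$; this is possible because $\Delta_jf$ vanishes at infinity. Then
\[
2^{-\jn/p'}\|\Delta_jf\|_{L^p}\le\Bigl(\sum_rc_{j,r}^p\Bigr)^{1/p}\le\sum_{l\ge0}2^{l/p}c_{j,2^l}\le\sum_{l\ge0}2^{-l/p'}\sum_{r\le2^l}c_{j,r}.
\]
Sum over $j$, and apply Lemma~\ref{family} with $N=2^l$ and $\kappa<1/p'$. This proves (ii).

Now assume (ii), and take $1<p<q$. Convolution with $\Psi$ maps $L^p$ into $L^p\cap L^\infty\subset L^{q,1}$. Moreover, $\Psi*\prod_i|x_i|^{-n_i/q'}\in L^{p'}$ because $p'>q'$. By scaling, for $g\ge0$,
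\[
\|\Phi_j*g\|_{L^{q,1}}+\int\frac{\Phi_j*g}{\prod_i|x_i|^{n_i/q'}}\dif x\le C2^{\jn(1/q'-1/p')}\|g\|_{L^p}.
\]
With \eqref{rep}, this gives (iii) and (iv).
\end{proof}

\subsection{Necessity of the cancellation condition}\label{nec}

Each of (iii) and (iv) implies (v), so one implication remains.

\begin{proof}[Proof of Theorem~\ref{T2}, \textup{(v)}$\Rightarrow$\textup{(i)}]
By approximation and Fatou's lemma, the inequalities extend to Schwartz functions. Suppose that $A(D)$ is not jointly canceling, and let $I$ be a minimal set that is not regular. Lemma~\ref{grid} provides $\zeta$, made of unit vectors, and a nonzero $\phi\in\Gamma_I(\zeta)$ that is smooth and homogeneous. Let $\beta\ge0$ be a smooth bump function on each factor, with $\beta(0)=1$. For large $N$ define $u$ by
\[
\hat u(\xi)=A^\dagger(\xi)\phi(\xi_I)\prod_{i\in I}\Bigl(\sum_{j=0}^N\hat\varphi(2^{-j}\xi_i)\Bigr)\prod_{i\notin I}\beta(N(\xi_i-\zeta_i)).
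\]
We claim that
\begin{equation}\label{cost}
\|A(D)u\|_{L^1}\le CN^{|I|-1}.
\end{equation}
Indeed, $AA^\dagger\phi=\phi+(\Pi(\xi)-\Pi(\xi_I,\zeta))\phi$. The second term produces $(N+1)^{|I|}$ dyadic pieces. After rescaling, each has a fixed compact support and all its derivatives are $O(1/N)$, so its inverse Fourier transform has $L^1$ norm $O(1/N)$. For the first term, $\delta_I\phi=0$ gives $\phi=\sum_{i\in I}\phi_i$, with $\phi_i$ smooth, homogeneous and independent of $\xi_i$. The kernel of $\sum_{j=0}^N\Delta_j$ in the variable $x_i$ is a difference of two $L^1$-normalized dilates of one Schwartz function. So $\phi_i$ produces only $(N+1)^{|I|-1}$ pieces, each of bounded $L^1$ norm. This proves \eqref{cost}.

Choose $\eta\in\Xi_I$, made of unit vectors, with $v=A^\dagger(\eta,\zeta)\phi(\eta)\ne0$. Let $\beta_i\ge0$ be nonzero bump functions supported close enough to $\eta_i$, and put
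\[
\hat G(\xi)=v\prod_{i\in I}\Bigl(\sum_{j=1}^{N-1}2^{-jn_i/q}\beta_i(2^{-j}\xi_i)\Bigr)\prod_{i\notin I}N^{n_i}\beta(N(\xi_i-\zeta_i)).
\]
In Plancherel's formula each dyadic piece contributes at least a fixed positive amount, so
\begin{equation}\label{pair}
\operatorname{Re}\int\langle b_q(D)u,G\rangle\ge cN^{|I|}.
\end{equation}
Let $n_*=\sum_{i\notin I}n_i$. By Lemma~\ref{power}, used with the exponent $q'$, and by \eqref{weak},
\[
|G(x)|\le CN^{n_*/q'}\prod_i|x_i|^{-n_i/q'},\qquad \|G\|_{L^{q',\infty}}\le CN^{(|I|-1+n_*)/q'}.
\]
Here $|I|-1+n_*\le n-1$. For $q'=n$, either inequality in (v), together with \eqref{cost} and \eqref{pair}, would give $N\le CN^{(n-1)/n}$ for all large $N$. This is impossible.
\end{proof}

\subsection{Estimates for separately canceling operators}

Let $d=2$. The remaining term $\phi^z(j)$ in \eqref{p1} has bounded variation as a function of the scales $j\in\Z^2$. We exploit this through the coarea formula on $\Z^2$. For $\theta:\Z^2\to[0,\infty)$ put
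\[
\operatorname{Var}\theta=\sum_j\sum_{i=1}^2|\theta(j+\mathbf e_i)-\theta(j)|,\qquad \mathcal U\theta(x)=\sum_j\theta(j)2^{\jn/q}\Psi(2^jx).
\]

\begin{lemma}\label{bv}
If $\theta$ tends to zero at infinity, then $\|\mathcal U\theta\|_{L^{q,q'}}\le C\operatorname{Var}\theta$.
\end{lemma}

\begin{proof}
We have $\operatorname{Var}\theta=\int_0^\infty\operatorname{Var}\mathbf 1_{\{\theta>t\}}\dif t$, and the variation is additive over connected components. So we may assume that $\theta$ is the indicator of a finite connected set. This set lies in a square of $l\times l$ points with $l\le\operatorname{Var}\theta$. After rescaling, $\mathcal U\theta\le h_l^1\otimes h_l^2$, and Lemma~\ref{power} gives the bound $Cl^{1/q+1/q'}=Cl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $f=A(D)u$ with $\|f\|_{L^1}=1$, and let $\sigma_1,\sigma_2$ be the marginals of $\mu=|f|\dif x$. Let $M^i_j,\tau^i_j,\pi^i_{j,y}$ be associated with $\sigma_i$ as in Section~\ref{S3}. By \eqref{k1} in each variable,
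\begin{equation}\label{TT}
|T_{j,z}f(y)|\le C\int\Phi_j(y-s)\varrho_{j_1}(s_1-z_1)\varrho_{j_2}(s_2-z_2)\dif\mu(s).
\end{equation}
We average \eqref{p1} in $z$ against $\pi^1_{j_1,x_1}\otimes\pi^2_{j_2,x_2}$. Using \eqref{pi} and $\mathrm d\pi_{j,x}(z)\le\mathrm d\sigma(z)/M_j(z)$, we get
\begin{multline}\label{two}
|\Delta_jf(x)|\le C\int\Phi_j(x-z)\,\tau^1_{j_1}(z_1)\tau^2_{j_2}(z_2)\dif\mu(z)\\
+C\iint\Phi_j(x-z)\frac{|\phi^z(j)|}{M^1_{j_1}(z_1)M^2_{j_2}(z_2)}\dif\sigma_1(z_1)\dif\sigma_2(z_2).
\end{multline}
By monotone convergence, it suffices to estimate the part of the sum \eqref{rep} with $j_1,j_2\ge-J$, uniformly in $J$. We consider only such $j$.

Fix $a=(a_1,a_2)$ with integers $a_i\ge0$. We say that $j$ has \emph{level $a$ at $z$} if $2^{-a_i-1}<M^i_{j_i}(z_i)\le2^{-a_i}$ for $i=1,2$. As $\sigma_i$ has no atoms, $M^i_k\to0$ as $k\to\infty$. So we can define $k(z)=(k^1(z_1),k^2(z_2))$ by
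\[
k^i(z_i)=\min\{k\ge-J:M^i_k(z_i)\le2^{-a_i}\}.
\]
For every $x_i\in\R^{n_i}$ we have
\begin{equation}\label{overlap}
\int(1+2^{k^i(z_i)}|x_i-z_i|)^{-L}\dif\sigma_i(z_i)\le C2^{-a_i}.
\end{equation}
To see this, choose in the set $\{z_i:2^{k^i(z_i)}|x_i-z_i|\le t\}$ a point $z^*$ at which $k^i$ is smallest. The whole set lies within distance $2t\,2^{-k^i(z^*)}$ of $z^*$, so its measure is at most $(1+2t)^{1/2}2^{-a_i}$. Summing over dyadic $t$ gives \eqref{overlap}.

Insert \eqref{two} into \eqref{rep}, using both with the exponent $2L$. If $j$ has level $a$ at $z$, then $j\ge k(z)$ in both coordinates. Hence the terms of level $a$ are bounded by a constant times the sum of two functions of the form
\[
u_a(x)=\int\Psi(2^{k(z)}(x-z))\,\mathcal U\theta^z(x-z)\dif\lambda(z),
\]
with $\lambda$ and $\theta^z$ specified below. Fix $1<p<\min(q,q')$. H\"older's inequality in $z$, Minkowski's inequality in $L^{q/p,q'/p}$ and Lemma~\ref{bv} give
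\begin{equation}\label{glue}
\|u_a\|_{L^{q,q'}}\le CH^{1/p'}\Bigl(\int(\operatorname{Var}\theta^z)^p\dif\lambda\Bigr)^{1/p},\quad H=\sup_x\int\Psi(2^{k(z)}(x-z))\dif\lambda(z).
\end{equation}
Write $\bar a=\max(a_1,a_2)$.

For the first term in \eqref{two}, $\lambda=\mu$, and $\theta^z(j)$ equals $\tau^1_{j_1}(z_1)\tau^2_{j_2}(z_2)$ if $j$ has level $a$ at $z$ and zero otherwise. On this level $\tau^i_k\le2^{a_i+1}(M^i_k-M^i_{k+1})$, so $\sum_j\theta^z(j)\le4$ and $\operatorname{Var}\theta^z\le16$. By \eqref{overlap}, $H\le C2^{-\bar a}$.

For the second term, $\lambda=2^{a_1+a_2}\sigma_1\otimes\sigma_2$ and $\theta^z(j)=|\phi^z(j)|\mathbf 1_{\{j\ge k(z)\}}$. Now \eqref{overlap} gives $H\le C$. By \eqref{p3}, $\theta^z$ tends to zero at infinity. Its jumps across the boundary of the quadrant $\{j\ge k(z)\}$ are therefore controlled by its variation inside the quadrant. From \eqref{p2}, \eqref{TT} and the elementary bound
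\[
\sum_{l\ge k}(1+2^l|s|)^{-L}\varrho_l(s)\le C(1+2^k|s|)^{-L}
\]
we obtain
\[
\operatorname{Var}\theta^z\le C\int\Psi(2^{k(z)}(s-z))\dif\mu(s).
\]
The right side is at most $C2^{-\bar a}$ by the definition of $k(z)$, and its integral against $\lambda$ is at most $CH\le C$.

In both cases \eqref{glue} yields $\|u_a\|_{L^{q,q'}}\le C2^{-\bar a/p'}$. This is summable in $a$, which proves the estimate.

Suppose finally that $A(D)$ is not jointly canceling. Since $\{1\}$ and $\{2\}$ are regular, the construction of Section~\ref{nec} has $I=\{1,2\}$. Lemma~\ref{power} gives $\|G\|_{L^{q',s'}}\le CN^{1/q'+1/s'}$. By \eqref{cost} and \eqref{pair}, an estimate in $L^{q,s}$ forces $N^2\le CN^{1+1/q'+1/s'}$ for large $N$, that is, $s\ge q'$.
\end{proof}

\subsection{Direct consequences}

\begin{proof}[Proof of Theorem~\ref{T1}]
The symbol $S(\xi,\eta)=\frac12(\xi\otimes\eta+\eta\otimes\xi)-\frac1m(\xi\cdot\eta)\,\mathrm{Id}$ satisfies $|S(\xi,\eta)|^2\ge\frac12|\xi|^2|\eta|^2$. So $S$ is product elliptic, and $b_q=1$ for $q=m/(m-1)$.

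Let $m\ge3$ and $\xi,\eta\ne0$. Choose distinct planes $P$ and $P'$ with bases $(\xi,\xi')$ and $(\eta,\eta')$. Suppose that a matrix $T\in P\otimes P'$ has symmetric part $c\,\mathrm{Id}$. Testing with a vector orthogonal to $P$ gives $c=0$. Then $T$ is antisymmetric with range in $P\cap P'$, so it has rank at most one and must vanish. Hence the four values of $S$ on $\{\xi,\xi'\}\times\{\eta,\eta'\}$ are linearly independent. An element of $\Gamma$ has zero mixed difference on this grid, so it vanishes at $(\xi,\eta)$. Thus $S$ is jointly canceling, and Theorem~\ref{T2} applies.

Let $m=2$, and let $\alpha,\alpha'$ be the arguments of $\xi,\eta$. Then
\[
S(\xi,\eta)=\tfrac12|\xi||\eta|\,R(\alpha+\alpha'),\qquad R(t)=\begin{pmatrix}\cos t&\sin t\\ \sin t&-\cos t\end{pmatrix},
\]
so $S$ is separately canceling. It is not jointly canceling, because
\[
2\cos(\alpha-\alpha')R(\alpha+\alpha')=R(2\alpha)+R(2\alpha').
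\]
Theorem~\ref{T3} with $q=2$ completes the proof.
\end{proof}

The index $q'$ also occurs in every higher dimension. On $\R^m\times\R^m$ with $m\ge3$, let $A(D)u=(D_x^2\Delta_yu,\Delta_xD_y^2u)$, where $\Delta_x$ and $\Delta_y$ are the Laplacians. The line $\Omega(\xi,\eta)$ is spanned by $(\xi\otimes\xi/|\xi|^2,\eta\otimes\eta/|\eta|^2)$. This map is split, and the line it spans varies with each variable. By Theorem~\ref{T3}, the inequality
\[
\|u\|_{L^{\frac m{m-2},s}(\R^{2m})}\le C\bigl(\|D_x^2\Delta_yu\|_{L^1}+\|\Delta_xD_y^2u\|_{L^1}\bigr)
\]
holds if and only if $s\ge m/2$.

Lastly, let $A(D)$ be product elliptic and jointly canceling. Theorem~\ref{T2}(ii) with $p=2$ and the Cauchy--Schwarz inequality on each dyadic block give
\[
\int_{\R^n}|\hat u(\xi)|\prod_{i=1}^d|\xi_i|^{k_i-n_i}\dif\xi\le C\|A(D)u\|_{L^1}.
\]
In particular, if $k_i\ge n_i$ for all $i$, then $\|D_{x_1}^{k_1-n_1}\dotsm D_{x_d}^{k_d-n_d}u\|_{L^\infty}\le C\|A(D)u\|_{L^1}$.

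\end{document}
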